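\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newcommand{\qm}{\underline{q}}
\newcommand{\E}{\mathbb{E}}

\title{A Short Proof of Robust Implementation\\ with Costly Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:} Pei and Strulovici showed that two agents who must pay to learn the state can be induced to implement any social choice function, in a way that survives all payoff perturbations of small ex ante probability. We give a short, self-contained proof. In our mechanism one agent picks the outcome, both receive the same transfer, and either may abstain from reporting. The desired equilibrium is then obtained by minimizing a single function, and the critical path lemma is not needed. The proof requires neither a generic prior nor a bound on learning costs. A variant covers trembles and noisy signals.

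\medskip
\noindent\textbf{Keywords:} Robust Implementation, Costly Information, Potential Games.

\section{Introduction}

A planner who wants her decision to match the facts, such as a court that wants to convict only the guilty, often depends on agents who must first pay to find those facts out. If she can never verify the state, she can pay the agents only on the basis of their messages. Such incentives may be fragile. A rare biased agent changes the behavior of those who suspect that they face him, and this change can spread through higher-order beliefs.

Pei and Strulovici (2021) show that the planner can overcome this problem.\footnote{Theorem numbers and descriptions of proofs refer to their arXiv version of December 2021. A revised version appeared in the \emph{Review of Economic Studies}. We know of no earlier proof by a different method.} Their main result, Theorem 2, says that if one state is strictly more likely than each of the others, then every social choice function is robustly implementable. Their Theorem 1 replaces the condition on the prior by a bound on perturbed learning costs, and their Theorem 3 adds trembles and noisy signals to Theorem 2. Their proofs build a ladder of rewards, show that truth-telling is $\gamma$-dominant in a restricted game for some $\gamma<1/2$, invoke the critical path lemma of Kajii and Morris (1997), and then remove the restriction. The details are written for agents who ordinarily have equal costs and are indifferent among outcomes.

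We obtain a simpler proof by choosing a different mechanism, the \emph{Abstention Rule}. It has one reward and one fine, and it rests on two observations. First, if agent 1 picks the outcome separately from his report, and guessing is less profitable than abstaining, then no type gains from being the first to make a false report. Second, if only agent 1 affects the outcome and the agents receive the same transfer, then every perturbed game is a potential game. One minimization gives the equilibrium, and one comparison bounds its error.

The proof needs no dominance argument, no belief hierarchies, and no fixed point theorem. The only outside fact it uses is that a lower semicontinuous function attains its minimum on a countable product of finite sets. It treats general preferences and costs directly. It also proves more: our Theorem \ref{T1} holds for every prior with unbounded costs, so it contains both Theorem 1 and Theorem 2 of Pei and Strulovici. Our Theorem \ref{T2} contains their Theorem 3.

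Section \ref{S2} describes the mechanism in an example. Section \ref{S3} states the model, and Section \ref{S4} contains the results and their proofs. Section \ref{S5} discusses the sources of the ideas.

\section{Example}\label{S2}

We borrow the defendant example of Pei and Strulovici, and take guilt and innocence to be equally likely, a case that their Theorem 2 excludes. Each of two agents can learn the truth at cost $c$. Ordinarily, agents care only about this cost and their transfers.

\paragraph{The Difficulty:} Suppose that the reports determine the verdict and that agents are paid for agreeing. A rare type who wants a conviction and cannot afford to investigate may report \emph{guilty} in both states. An ordinary type who considers this likely enough does the same, since he can then be paid without investigating. So does an ordinary type who expects to face that one, and so on.

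\paragraph{Separating the Verdict from the Reports:} Now let agent 1 propose a verdict, which the planner always adopts. In addition, each agent either reports a state or abstains. When the proposal is \emph{guilty}, each agent receives the following transfer:
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
reports & innocent & guilty & abstain\\ \hline
innocent & $0$ & $-L$ & $0$\\ \hline
guilty & $-L$ & $R$ & $0$\\ \hline
abstain & $0$ & $0$ & $0$\\ \hline
\end{tabular}
\end{center}
When the proposal is \emph{innocent}, the reward $R$ moves to the top left cell.

If $L\geq R$, guessing does not pay against an agent who either reports the truth or abstains. The biased type of agent 1 is therefore content to propose \emph{guilty} and abstain. He gets his verdict without offering agent 2 a false report to match. Abstention could still spread, because an agent earns nothing when his partner abstains. But each lost reward is lost by both agents, while the saving on investigations is at most $2c$. When $R$ is large relative to $c$, the equilibrium that maximizes the reward net of the agents' private losses has little abstention.

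\section{General Model}\label{S3}

\paragraph{Primitives:} The model is that of Pei and Strulovici. The sets $\Theta$ of states and $Y$ of outcomes are finite, and the social choice function is $f:\Theta\to\Delta(Y)$. The prior $q\in\Delta(\Theta)$ has full support. A constant mechanism works when there is one state, so we take $|\Theta|\geq2$. Then $\qm\equiv\min_\theta q(\theta)\in(0,1/2]$.

A finite mechanism consists of finite message sets $M_1,M_2$, an outcome function $g:M_1\times M_2\to\Delta(Y)$, and transfers $t_i:M_1\times M_2\to\mathbb{R}$. Agent $i\in\{1,2\}$ privately chooses whether to observe the state ($\chi_i=1$) or not ($\chi_i=0$), and then sends a message. Moves are simultaneous across agents. His unperturbed payoff is $t_i+u_i(\theta,y)-c_i\chi_i$, where $u_i$ is arbitrary and $c_i\geq0$. Let
\[
U\equiv\max_{\theta,y}u_1(\theta,y)-\min_{\theta,y}u_1(\theta,y)
\qquad\text{and}\qquad K\equiv U+c_1+c_2 .
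\]

\paragraph{Robustness Concerns:} In a \emph{perturbation}, a circumstance $\omega$ is drawn from a countable set $\Omega$ according to a common prior $\Pi$, independently of $\theta$. Before acting, agent $i$ observes the cell $Q_i(\omega)$ of a partition of $\Omega$. This cell is his \emph{type}. His payoff is
\[
t_i+\widetilde u_i(\omega,\theta,y)-\widetilde c_i(\omega)\chi_i,\qquad \widetilde c_i(\omega)\geq0 .
\]
We discard circumstances of probability zero. For expected payoffs to be defined, $\widetilde u_i$ and $\widetilde c_i$ must be integrable conditional on each type of agent $i$. We impose no bound across types.

A type of agent $i$ is \emph{normal} if $\widetilde u_i=u_i$ and $\widetilde c_i=c_i$ throughout his cell. Let $N\subseteq\Omega$ be the event that both types are normal. An \emph{$\eta$-perturbation} is one with $\Pi(N)\geq1-\eta$.

A \emph{plan} $p_i$ specifies $\chi_i$, together with one message if $\chi_i=0$ and a message for each state if $\chi_i=1$. There are finitely many plans. A pure strategy profile $\sigma$ assigns a plan to each type, and $\sigma(\omega)=(\sigma_1(\omega),\sigma_2(\omega))$ denotes the pair of plans used at $\omega$. Equilibrium means Bayesian Nash equilibrium. Write $g_\sigma(\theta)$ for the distribution of the outcome in state $\theta$.

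A mechanism \emph{robustly implements} $f$ if, for each $\varepsilon>0$, there is $\eta>0$ such that every $\eta$-perturbation has an equilibrium $\sigma$ with $\max_\theta\|g_\sigma(\theta)-f(\theta)\|_{TV}<\varepsilon$.

\section{Main Results}\label{S4}

Theorem \ref{T1} is the robust implementation theorem. Theorem \ref{T2} extends it to trembles and noise, and is not used in the proof of Theorem \ref{T1}.

\subsection{Robust Implementation under Any State Distribution}

\begin{Theorem}\label{T1}
For every $f$, there is a finite mechanism under which every $\eta$-perturbation has a pure equilibrium $\sigma$ with
\[
\max_{\theta\in\Theta}\|g_\sigma(\theta)-f(\theta)\|_{TV}\leq 3\eta/\qm .
\]
In particular, this mechanism robustly implements $f$.
\end{Theorem}

\paragraph{Abstention Rule:} Each agent $i$ sends a \emph{report} $r_i\in\Theta\cup\{\varnothing\}$, where $\varnothing$ means abstaining. Agent 1 also sends a \emph{proposal} $a\in\Theta$. The outcome is $f(a)$, and each agent receives
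\[
t=\begin{cases}
R & \text{if } a=r_1=r_2,\\
-L & \text{if } r_1,r_2\in\Theta \text{ and } r_1\neq r_2,\\
0 & \text{otherwise,}
\end{cases}
\]
where $R\equiv1+2K/\qm$ and $L\equiv R/\qm$.\footnote{Adding $L$ to every transfer makes all transfers nonnegative and changes no incentives.}

\paragraph{Step 1: Honest Reports} Call a plan \emph{honest} if it reports the true state when $\chi_i=1$ and abstains when $\chi_i=0$. Proposals are unrestricted. We claim that every type has an honest best reply when all types of the other agent are honest.

Take any plan of agent $i$ and make its reports honest, keeping the learning decision and any proposals. This changes neither his cost nor the outcome. Fix $\omega$, and hence the other agent's plan. If the other agent abstains, the transfer is $0$ either way. Otherwise he reports the true state, and there are two cases.
\begin{itemize}
\item If $\chi_i=1$, the true report earns $R$ or $0$, while any other report earns $0$ or $-L$.
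\item If $\chi_i=0$, abstaining earns $0$. Since $\theta$ is independent of $\omega$, reporting a state $r$ earns at most $q(r)R-(1-q(r))L\leq R-\qm L=0$ in expectation.
\end{itemize}
So the change never lowers the expected transfer, which proves the claim.

\paragraph{Step 2: Choosing an Equilibrium} This step applies to any finite mechanism in which both agents receive the same transfer and only agent 1's message affects the outcome. For a pair of plans $p=(p_1,p_2)$, let $T(p)$ be the expected transfer, and let
\[
W(p)\equiv T(p)+\E[u_1(\theta,y)]-c_1\chi_1-c_2\chi_2 ,
\]
where $y$ is the outcome induced by $p_1$.

\begin{Lemma}\label{L1}
Let $H_1,H_2$ be sets of plans such that every type of each agent $i$ has a best reply in $H_i$ when all types of the other agent use plans in $H_{-i}$. Let $p^*\in H\equiv H_1\times H_2$ and $D\geq\max_HT-\min_HT$. Then every $\eta$-perturbation has a pure equilibrium $\sigma$, with plans in $H$, such that
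\begin{equation}\label{key}
\sum_{\omega\in N}\Pi(\omega)\big[W(p^*)-W(\sigma(\omega))\big]\leq(D+K)\eta .
\end{equation}
\end{Lemma}

\begin{proof}
Agent 2 cannot affect the outcome. Hence, up to a term that he does not control, the payoff of type $Q_i(\omega)$ is his expected transfer plus $v_i(\omega,p_i)$, where
\[
v_1(\omega,p_1)\equiv\E\big[\widetilde u_1-\widetilde c_1\chi_1\,\big|\,Q_1(\omega)\big]
\qquad\text{and}\qquad
v_2(\omega,p_2)\equiv-\E\big[\widetilde c_2\chi_2\,\big|\,Q_2(\omega)\big].
\]
Each $v_i$ depends only on agent $i$'s own type and plan. For $p\in H$, define the nonnegative loss
\[
\ell(\omega,p)\equiv\Big[\max_HT-T(p)\Big]+\sum_{i=1}^2\Big[\max_{H_i}v_i(\omega,\cdot)-v_i(\omega,p_i)\Big].
\]
For a pure profile $\sigma$ with plans in $H$, let $\Lambda(\sigma)\equiv\sum_\omega\Pi(\omega)\ell(\omega,\sigma(\omega))\in[0,\infty]$.

As a benchmark, let $\sigma^0$ assign $p_i^*$ to each normal type of agent $i$, and a maximizer of $v_i(\omega,\cdot)$ over $H_i$ to each other type. For a normal type, $v_1$ varies by at most $U+c_1$ and $v_2$ by at most $c_2$. So $\ell(\omega,\sigma^0(\omega))\leq D+K$ for every $\omega$.

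The profiles with plans in $H$ form a countable product of finite sets, which is compact. As a sum of nonnegative continuous functions, $\Lambda$ is lower semicontinuous. It therefore has a minimizer $\sigma$, and $\Lambda(\sigma)\leq\Lambda(\sigma^0)<\infty$. If a type $Q$ of agent $i$ switches to another plan in $H_i$, then $\Lambda$ falls by exactly $\Pi(Q)$ times his gain. So he cannot gain within $H_i$. Since $H_i$ contains a best reply, $\sigma$ is an equilibrium.

Finally, $\Lambda(\sigma)\leq\Lambda(\sigma^0)$ and $\ell\geq0$ give
\[
\sum_{\omega\in N}\Pi(\omega)\big[\ell(\omega,\sigma(\omega))-\ell(\omega,p^*)\big]
\leq\sum_{\omega\notin N}\Pi(\omega)\,\ell(\omega,\sigma^0(\omega))\leq(D+K)\eta .
\]
For $\omega\in N$, the bracket equals $W(p^*)-W(\sigma(\omega))$.
\end{proof}

\paragraph{Step 3: Bounding the Error} Let $H$ be the set of pairs of honest plans. Let $p^*\in H$ be the pair in which both agents learn the state and agent 1 always proposes it. Honest agents are never fined, so we can take $D=R$.

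The pair $p^*$ earns the reward in every state. Any other $p\in H$ misses it in at least one state, because someone abstains or some proposal is wrong. Thus $T(p^*)-T(p)\geq\qm R$. The remaining terms of $W$ vary by at most $K\leq\qm R/2$, so
\[
W(p^*)-W(p)\geq\qm R/2\qquad\text{for every }p\in H\setminus\{p^*\}.
\]
By Step 1, Lemma \ref{L1} applies. Its equilibrium satisfies
\[
\Pi\big(\sigma(\omega)\neq p^*\big)\leq\eta+\frac{(R+K)\eta}{\qm R/2}\leq\Big(2+\frac{2}{\qm}\Big)\eta\leq\frac{3\eta}{\qm}.
\]
The pair $p^*$ implements $f(\theta)$ in every state, and $\omega$ is independent of $\theta$. This proves Theorem \ref{T1}.\qed

\subsection{Extension to Trembles and Noisy Signals}

\paragraph{Trembles and Noise:} An agent who pays now observes a signal $s_i$ from a finite set $S_i$, instead of the state. The triple $(\theta,s_1,s_2)$ has distribution $\pi$, with marginal $q$ on $\Theta$, and we discard signals of probability zero. Following Pei and Strulovici, we say that the noise has \emph{size} $\tau$ if the following two conditions hold.
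\begin{enumerate}
\item There are maps $h_i:S_i\to\Theta$ such that, for each $i$ and each $s_i$,
\[
\pi\big(h_1(s_1)=h_2(s_2)\,\big|\,s_i\big)\geq1-\tau
\qquad\text{and}\qquad
\pi\big(h_i(s_i)=\theta\big)\geq1-\tau .
\]
\item With a fixed probability of at most $\tau$, agent $i$ \emph{trembles}: his intended message is replaced by a draw from some $F_i\in\Delta(M_i)$.
\end{enumerate}
The circumstance, the triple $(\theta,s_1,s_2)$, and the two agents' trembles are mutually independent. The agents know these distributions, but the planner does not.

Plans now specify intended messages as functions of signals. There are still finitely many plans, and the joint distribution of $(\theta,y)$ still depends only on $p_1$ whenever the outcome depends only on agent 1's message. So Lemma \ref{L1} and its proof apply unchanged, with expectations also taken over signals and trembles.

\begin{Theorem}\label{T2}
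Suppose that $q$ is not the uniform distribution on two states. For every $f$, there are a finite mechanism and constants $C,\tau_0>0$ such that, under every $\eta$-perturbation and all noise of size $\tau\leq\tau_0$, some pure equilibrium $\sigma$ satisfies
\[
\max_{\theta\in\Theta}\|g_\sigma(\theta)-f(\theta)\|_{TV}\leq C(\eta+\tau).
\]
\end{Theorem}

The hypothesis holds whenever the most likely state is unique, so this result implies Theorem 3 of Pei and Strulovici.

\paragraph{Default Rule:} Trembles can break the ties in Step 1 above, so we replace abstention by a default report. Let $\theta^1$ be a most likely state, and let $\rho\equiv\max_{\theta\neq\theta^1}q(\theta)$. The hypothesis says that $\rho<1/2$. Each agent sends a report $r_i\in\Theta$, and agent 1 also sends a proposal $a\in\Theta$. The outcome is $f(a)$. Each agent receives $B\phi+R\beta$, where
\[
\phi=\begin{cases}
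1&\text{if } r_1=r_2,\\
0&\text{if exactly one report is }\theta^1,\\
-1&\text{otherwise,}
\end{cases}
\qquad
\beta=\begin{cases}
2&\text{if } a=r_1=r_2\neq\theta^1,\\
1&\text{if } a=r_1=r_2=\theta^1,\\
0&\text{otherwise.}
\end{cases}
\]
We keep $R=1+2K/\qm$, and set $B\equiv4R/(1-2\rho)$ and $\tau_0\equiv\min\{1-2\rho,\qm\}/8$. Any two transfers differ by at most $D\equiv2B+2R$.

\paragraph{Step 1: Cautious Reports} Call a plan \emph{cautious} if its intended report is $\theta^1$ when $\chi_i=0$, and lies in $\{\theta^1,h_i(s_i)\}$ when $\chi_i=1$. Proposals are again unrestricted.

Suppose that the other agent uses a cautious plan, and that at some information set agent $i$ intends a report $r$ that caution forbids. In particular, $r\neq\theta^1$. Let $x$ be the conditional probability that the other agent's realized report is $r$. This event requires a tremble or $h_{-i}(s_{-i})=r$. Hence $x\leq2\tau$ if $\chi_i=1$, and $x\leq q(r)+2\tau$ if $\chi_i=0$. In both cases,
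\[
1-2x\geq1-2\rho-4\tau\geq(1-2\rho)/2 .
\]

Replace $r$ by $\theta^1$, keeping the learning decision and any proposal. This affects neither the cost nor the outcome, and it affects the transfer only if agent $i$ does not tremble. In that case $\phi$ falls by $1$ when the other agent reports $r$ and rises by $1$ otherwise, while $\beta$ falls by at most $2$. The expected gain is therefore at least $B(1-2x)-2R\geq0$. It follows that every type has a cautious best reply when all types of the other agent are cautious.

\paragraph{Step 2: Bounding the Error} Let $H$ be the set of pairs of cautious plans. Let $p^*\in H$ be the pair in which both agents learn, each intends to report $h_i(s_i)$, and agent 1 intends to propose $h_1(s_1)$. Let $G$ be the event that nobody trembles and $h_1(s_1)=h_2(s_2)=\theta$, so that $\Pr(G)\geq1-4\tau$. For $p\in H$, define
\[
e(p)\equiv\Pr\big(G\text{ and }(a,r_1,r_2)\neq(\theta,\theta,\theta)\big).
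\]

On $G$, the pair $p^*$ sends $(\theta,\theta,\theta)$, and cautious reports lie in $\{\theta^1,\theta\}$. Among message profiles with such reports, $(\theta,\theta,\theta)$ pays at least $R$ more than any other. Indeed, it pays $B+2R$ against at most $B+R$ if $\theta\neq\theta^1$, and $B+R$ against $B$ if $\theta=\theta^1$. Comparing $p^*$ with $p$ on and off $G$ gives
\[
W(p^*)-W(p)\geq(R-U)e(p)-4\tau(D+U)-\sum_{i=1}^2c_i(1-\chi_i).
\]
An agent with $\chi_i=0$ reports $\theta^1$ throughout $G$, in which case $e(p)\geq\qm-4\tau\geq\qm/2$. So the last sum is always at most $2(c_1+c_2)e(p)/\qm$. Since $U+2(c_1+c_2)/\qm\leq R-1$, we obtain
\[
W(p^*)-W(p)\geq e(p)-4\tau(D+K).
\]
Lemma \ref{L1} now gives an equilibrium with $\sum_{\omega\in N}\Pi(\omega)e(\sigma(\omega))\leq(D+K)(\eta+4\tau)$. Adding the probabilities that $N$ or $G$ fails yields
\[
\Pr(a\neq\theta)\leq(1+D+K)(\eta+4\tau).
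\]
Conditioning on a state multiplies this bound by at most $1/\qm$. This proves Theorem \ref{T2} with $C=4(1+D+K)/\qm$.\qed

\section{Conclusion}\label{S5}

Once the planner equalizes the agents' transfers and lets one of them choose the outcome, robust implementation reduces to comparing a minimizer with one benchmark. Abstention removes the need for any condition on the prior. Our mechanisms give agent 1 more messages than the $2|\Theta|-1$ of Pei and Strulovici's Augmented Status Quo Rule, and we make no claim about that particular rule. Like their Theorem 3, our Theorem \ref{T2} leaves open the case of noise with two equally likely states. We close with the related literature.

The model and the original theorems are due to Pei and Strulovici (2021), who build on the ex ante robustness of Kajii and Morris (1997). We keep their method of solving a restricted game and checking that the restriction binds no type. Separating the proposal from the report develops their use of duplicate messages, which induce the same outcome but different transfers. The default report and the larger reward for other states in Section 4.2 adapt their status quo rules. They also let one agent choose the outcome in their Proposition 3, under a cyclical monotonicity assumption that we do not need.

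The idea behind Lemma \ref{L1}, finding a robust equilibrium by optimizing an ex ante potential, is due to Ui (2001). It uses the potential games of Monderer and Shapley (1996) and was extended by Morris and Ui (2005). Ui's theorem concerns perturbations in which non-normal types have dominant actions, which need not be true here. Hoshino and Ui (2026) show that it fails for general perturbations. Our mechanisms avoid this problem because the perturbed game itself has a potential, whatever the agents' biases and costs.

Finally, the transfers of the Abstention Rule are close to those of Witkowski, Bachrach, Key and Parkes (2013), who reward agreement and fine disagreement so that poorly informed agents choose not to participate. Here this device is combined with a separate proposal, so that it also works for agents with arbitrarily large stakes in the outcome.

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{2pt}}
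\item Hoshino, T. and T. Ui (2026). ``A Unique Potential Maximizer Need Not Be Robust.'' arXiv:2612.40977.
\item Kajii, A. and S. Morris (1997). ``The Robustness of Equilibria to Incomplete Information.'' \emph{Econometrica} 65, 1283--1309.
\item Monderer, D. and L. S. Shapley (1996). ``Potential Games.'' \emph{Games and Economic Behavior} 14, 124--143.
\item Morris, S. and T. Ui (2005). ``Generalized Potentials and Robust Sets of Equilibria.'' \emph{Journal of Economic Theory} 124, 45--78.
\item Pei, H. and B. Strulovici (2021). ``Robust Implementation with Costly Information.'' arXiv:2112.06032. Revised version in \emph{Review of Economic Studies}, published online in 2024, doi:10.1093/restud/rdae016.
\item Ui, T. (2001). ``Robust Equilibria of Potential Games.'' \emph{Econometrica} 69, 1373--1380.
\item Witkowski, J., Y. Bachrach, P. Key and D. C. Parkes (2013). ``Dwelling on the Negative: Incentivizing Effort in Peer Prediction.'' \emph{Proceedings of the First AAAI Conference on Human Computation and Crowdsourcing}, 190--197.
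\end{list}

\end{document}
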